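# Any number of intermingled basins, C¹-robustly, on every manifold with boundary of dimension at least three

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kan found an open set of $C^{1+\alpha}$ diffeomorphisms of $T^2\times[0,1]$ with two attractors whose basins are intermingled. We show that every compact connected manifold with nonempty boundary, of dimension at least three, carries an open set of $C^1$ diffeomorphisms with any prescribed finite number of such attractors. Each basin has positive measure in every open set, and the complement of the basins has Hausdorff dimension less than that of the manifold. The same holds for diffeomorphisms preserving any given closed connected submanifold of dimension at least two and positive codimension. The proof uses an infinite volume that the dynamics expands, in place of Pesin theory and bounded distortion.

## 1. Introduction

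Let $M$ be a compact connected smooth manifold of dimension $d$, possibly with boundary, and let $m$ be a smooth volume. The *basin* of a compact set $A$ is $\mathcal B(A)=\{z:\omega(z)\subset A\}$. Kan [Ka] calls $A$ an *attractor* if $\{z:\omega(z)=A\}$ has positive measure. Milnor's weaker definition [Mi] asks that $m(\mathcal B(A))>0$ and that every proper compact subset of $A$ have a basin of smaller measure. We call basins *everywhere intermingled* if each meets every nonempty open set in positive measure.

### Previous results

Kan [Ka] announced that for $k\ge1+\alpha$ there is an open set of $C^k$ diffeomorphisms of $T^2\times[0,1]$ with two everywhere intermingled basins whose union has full measure. Proofs of robustness appear in [BDV, §11.1], [IKS] and [KS]. The strongest robust results I know are the following.

- Kleptsyn and Saltykov [KS] obtain $C^2$-open sets, on the annulus and on $T^2\times[0,1]$, for which the complement of the two basins has less than full Hausdorff dimension.
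- Li, Shi and Xia [LSX] characterize $C^k$-robust intermingling of two basins, for $k\ge2$. They work with partially hyperbolic maps of (nilmanifold)$\times[0,1]$ whose boundary SRB measures have negative central exponents.

Examples with more basins are known on special product spaces. Melbourne–Windsor [MW] and Dolgopyat–Viana–Yang [DVY] gave examples in dimension four, and Bonatti–Potrie [BP] on $T^3$. Further skew products are studied in [FH] and [FHS]. Ures and Vásquez [UV] proved non-robustness for dynamically coherent partially hyperbolic diffeomorphisms of $T^3$. In class $C^1$, Hua, Yang and Yang [HYY] describe the physical measures of *generic* maps near a mostly contracting one.

### New results

We work in the general setting of Kan's introduction. Let $K\subset M$ be a closed connected smooth submanifold of dimension $n<d$ that either lies in the interior of $M$ or is a component of $\partial M$. Let $\mathrm{Diff}^k(M,K)$ be the space of $C^k$ diffeomorphisms with $f(K)=K$. Write $e_k(z)=\frac1k\sum_{j<k}\delta_{f^jz}$.

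**Theorem.** *Let $n\ge2$ and $N\ge2$. There are a $C^\infty$ diffeomorphism $f_0$, isotopic to the identity, and an open neighbourhood $\mathcal U$ of $f_0$ in $\mathrm{Diff}^1(M,K)$ with the following property. For every $f\in\mathcal U$, the restriction $f|_K$ has disjoint mixing hyperbolic attractors $\Lambda_1,\dots,\Lambda_N$, whose basins in $M$ satisfy:*

**(a)** *$m(V\cap\mathcal B(\Lambda_i))>0$ for every $i$ and every nonempty open $V\subset M$;*

**(b)** *$M\setminus\bigcup_i\mathcal B(\Lambda_i)$ has Hausdorff dimension less than $d$.*

*Moreover, there is a dense $G_\delta$ set $\mathcal G\subset\mathcal U$, containing every $C^{1+\alpha}$ map in $\mathcal U$ for every $\alpha>0$, such that for $f\in\mathcal G$:*

**(c)** *each $\Lambda_i$ is the support of an ergodic hyperbolic measure $\mu_i$, and almost every $z\in\mathcal B(\Lambda_i)$ satisfies $e_k(z)\to\mu_i$ and $\omega(z)=\Lambda_i$.*

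**Corollary.** *Let $M$ be any compact connected manifold with nonempty boundary and $d\ge3$. For every $N\ge2$ and $1\le k\le\infty$, there is a nonempty open set of $C^k$ diffeomorphisms of $M$ with $N$ disjoint attractors whose basins are everywhere intermingled and together have full measure. For $k>1$ these are attractors in Kan's sense. For $k=1$ they are attractors in Milnor's sense for every map, and in Kan's sense for generic maps.*

Kan's Theorem 1 is the case $M=T^2\times[0,1]$, $N=2$, $k>1$. To my knowledge, each of the following is new.

1. The topology of $M$ and $K$ is unrestricted. For example, $M$ can be the closed 3-ball.
2. Any finite number of basins can be robustly intermingled, already in dimension three.
3. Conclusions (a) and (b) hold for *all* $C^1$ maps in an open set.

For attractors lying in $K$, the hypothesis $n\ge2$ is necessary (§9). We make no claim about unconstrained perturbations on closed manifolds.

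### Method

We build $f_0$ so that it uniformly expands a volume $\nu$ that is infinite near $K$. This property is $C^1$-open. It forces almost every orbit to converge to $K$. It also shows that the points which escape from a thin neighbourhood of $\Lambda_i$ have *finite* $\nu$-measure, so any part of that neighbourhood with larger measure meets the basin.

As in [Ka], orbits leave an attractor along a normally repelling fixed point. As in [BP], they are passed cyclically from one attractor to the next.

## 2. Standard tools

**Hyperbolic theory** ([KH], [Sh], [BDV, Appendix B]). We use the $C^1$ stable manifold theorem with continuous dependence, the $\lambda$-lemma, shadowing, and the cone criterion for domination. At boundary points, local invariant manifolds are obtained by extending maps across $\partial M$ in charts, with a bounded $C^1$ extension operator, and restricting back. We also use the following facts.

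- Every $\omega$-limit set lies in one chain recurrence class.
- If the chain recurrent set is hyperbolic, then that of every $C^1$-close map is hyperbolic and conjugate to it. The conjugacy and the invariant bundles vary continuously, and attractors remain attractors ($\Omega$-stability).
- A hyperbolic attractor contains the unstable manifolds of its points. If it is mixing, has $\dim E^u=1$ and contains a fixed point $q$, then $W^s(q)$ crosses each of its nontrivial unstable arcs transversally.

**Disc theorem** ([Hi, Ch. 8, §3]). Consider two embeddings of a finite disjoint union of closed $n$-balls, or boxes, into a connected $n$-manifold without boundary, $n\ge2$. They differ by a compactly supported ambient isotopy, provided that corresponding balls have the same orientation when the manifold is orientable.

**Moser's lemma** ([Mo]). Let $\nu_1,\nu_2$ be smooth positive densities on a connected manifold without boundary. If they have equal finite mass and agree outside a compact set, then $\psi^*\nu_1=\nu_2$ for the time-one map $\psi$ of a compactly supported isotopy.

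**Plykin's example** ([Pl], [KH, §17.2]). There is a smooth diffeomorphism of $S^2$ whose chain recurrent set consists of four hyperbolic periodic sources and a mixing hyperbolic attractor with $\dim E^u=1$. It is obtained by modifying a hyperbolic automorphism of $T^2$ in arbitrarily small discs about the four half-integer points, and taking the quotient by $x\mapsto-x$.

## 3. The dynamics on K

**Lemma 1.** *There are a smooth isotopy $g_t$ of $K$, from the identity to a map $g$, and disjoint closed balls $D_1,\dots,D_N$ with $g_t(D_i)\subset D_i$, such that:*

1. *The chain recurrent set of $g$ consists of mixing hyperbolic attractors $\Lambda_i^0\subset\operatorname{int}D_i$ with $\dim E^u=1$, and finitely many other hyperbolic fixed points, none of them a sink.*
2. *Each $\Lambda_i^0$ contains fixed points $p_i\neq q_i$, with $|\det Dg(q_i)|>1$. In local coordinates $(u,v)\in\mathbb R\times\mathbb R^{n-1}$ centred at these points, $g$ is respectively $(\lambda_pu,S_pv)$ and $(\lambda_qu,S_qv)$. Here $\lambda_p,\lambda_q>5$, and $S_p,S_q$ are linear maps of norm at most $1/2$.*

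*Proof.* In Plykin's construction, choose the discs to miss two periodic orbits of the automorphism that have distinct images in $S^2$. An iterate of the resulting map has two fixed saddles $p,q$ in its attractor $\Lambda$, and near them it is linear with determinant one.

Compose with a $C^1$-small perturbation supported near $q$ and equal to $(u,s)\mapsto((1+\varepsilon)u,s)$ close to $q$, in eigencoordinates. By $\Omega$-stability the description of the chain recurrent set persists. Let $\Pi$ be a high even iterate that fixes the four sources. Then $\det D\Pi(q)>2^{n-2}$, and at both $p$ and $q$ the eigenvalues lie in $(5,\infty)$ and $(0,1/2)$.

Remove a small open disc about one source. This leaves a closed disc $\Delta$ with $\Pi(\Delta)\subset\operatorname{int}\Delta$, which we identify with the unit disc of $\mathbb R^2$. The disc theorem gives an isotopy $k_t$ supported in $\operatorname{int}\Delta$, with $k_0=\mathrm{id}$ and $k_1(y/2)=\Pi(y)$ for $y\in\Delta$. On $\mathbb R^2\times\mathbb R^{n-2}$ put
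$$\kappa_t(y,y')=(k_{t\chi(y')}(y),\,y').$$
Here $0\le\chi\le1$ is smooth, equals $1$ near $0$, and is supported in the open unit ball. If $n=2$, take $\chi=1$.

Take a Morse function on $K$ with exactly $N$ local minima. Choose a metric whose negative gradient flow $\xi_t$ is $x\mapsto2^{-t}x$ on disjoint coordinate balls $D_i=\{|x|\le2\}$ about the minima. Let $g_t$ be $\xi_t$ followed by a copy of $\kappa_t$ in each $D_i$.

Then $g_t(D_i)\subset D_i$ and $g(D_i)\subset\operatorname{int}D_i$. Outside these trapping balls, the only chain recurrent points are the critical points of positive index. Inside $D_i$ the coordinate $y'$ is halved, and $y$ enters $\Delta$ after one step. For $y\in\Delta$ and small $y'$ we have $g(y,y')=(\Pi y,y'/2)$. So the chain recurrent set in $D_i$ consists of $\Lambda\times\{0\}$ and three hyperbolic fixed points with two unstable directions. Finally, $\det Dg(q,0)=2^{2-n}\det D\Pi(q)>1$. ∎

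Fix a Riemannian metric on $K$ adapted to the $\Lambda_i^0$. Thus, for some $\sigma>1$, $Dg$ expands $E^u$ by more than $\sigma$ and contracts $E^s$. Let $J_g$ be the Jacobian of $g$ in this metric.

Shrink and rescale the $2N$ linear charts so that they are disjoint, lie in $\bigcup D_i$, and contain none of the other fixed points of Lemma 1(1). We may assume that each contains $\{|u|\le2\lambda,\ |v|\le2\}$, where $\lambda=\max(\lambda_p,\lambda_q)$, and that the linear formulas hold for $|u|,|v|\le1$. In the chart at $q_i$ define
$$Q_i=\{|u|,|v|\le1\},\qquad Q_i'=\{|u|,|v|\le\tfrac32\},\qquad X_i=\{2\le u\le4,\ |v|\le1\}.$$
In the chart at $p_i$ define $P_i=\{|u|,|v|\le1\}$. Put $Q'=\bigcup Q_i'$. If the charts are small enough, we can fix $a_+$ with
$$1<a_+<\min\{2,\ \sigma,\ \min_{Q'}J_g\}.$$

From now on indices are taken modulo $N$. The manifold $K\setminus Q'$ is connected. By the disc theorem there is an isotopy $h_t$, supported in $K\setminus Q'$, with $h_0=\mathrm{id}$ and
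$$h_1:X_i\to P_{i+1},\qquad h_1(u,v)=(u-3,\,I_iv).$$
Here $I_i\in O(n-1)$ is chosen to meet the orientation condition.

## 4. Construction of f₀

Let $c=d-n$. Identify a neighbourhood of $K$ with $\{(x,w):|w|<4\}$ in its Euclidean normal bundle. If $K\subset\partial M$, use a collar $K\times[0,4)$ and impose $w\ge0$ throughout. Put $T=\{|w|\le1\}$.

The Theorem does not depend on the choice of $m$, so assume $m=d\mathrm{vol}_K\,dw$ on $\{|w|\le3\}$. Let $\rho:M\to[0,\infty)$ be smooth off $K$, equal to $|w|$ on $\{|w|\le3\}$, and at least $3$ elsewhere. Define
$$\nu=\rho^{-(c+1)}m\quad\text{on }M\setminus K,\qquad \nu(K)=0.$$
Then $\nu\{\rho\ge\delta\}<\infty$ for each $\delta>0$. The Jacobian of $f\in\mathrm{Diff}^1(M,K)$ with respect to $\nu$ is
$$J_\nu f=J_mf\cdot\Big(\frac{\rho}{\rho\circ f}\Big)^{c+1}.\tag{1}$$

Trivialize the normal bundle isometrically over each $D_i$, and choose a metric connection that is trivial there. In the boundary case use the product structure. Parallel transport along the isotopies lifts $g_t$ and $h_t$ to fibrewise isometries $\hat g_t$ and $\hat h_t$. Write $\hat g=\hat g_1$. Since $g_t(D_i)\subset D_i$, we have $\hat g(x,w)=(gx,w)$ over $D_i$. Set
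$$\hat Q_i=Q_i\times\{|w|\le1\},\qquad \hat P_i=P_i\times\{|w|\le\tfrac1{10}\},\qquad \hat X_i=X_i\times\{\tfrac18\le|w|\le1\},$$
and put $L_0=\lambda_p+1$.

**Lemma 2.** *There are $a_-\in(0,1/40]$, a smooth function $a:K\to[a_-,a_+]$ with $a<J_g$ and $a=a_-$ off $Q'$, and a map $f_0\in\mathrm{Diff}^\infty(M,K)$ isotopic to the identity, such that:*

- **(F1)** *$f_0(x,w)=\hat g(x,a(x)w)$ for $|w|\le1/10$.*
- **(F2)** *$f_0(u,v,w)=(\lambda_qu,S_qv,a_+w)$ on $\hat Q_i$.*
- **(F3)** *$f_0(u,v,w)=(\lambda_pu,S_pv,a_-w)$ on $\hat P_i$, and $J_\nu f_0\ge3L_0^d$ on $\hat P_i\setminus K$.*
- **(F4)** *On $\hat X_i$, with values in the chart at $p_{i+1}$, $f_0(u,v,w)=(\lambda_p(u-3),S_pI_iv,w')$, where $|w'|=a_-|w|$.*
- **(F5)** *$\inf_{M\setminus K}J_\nu f_0>1$.*

*Proof.* **Step 1: the map on $T$.** Take a smooth $\tau:[0,\infty)\to[0,1]$ equal to $0$ on $[0,1/10]$ and to $1$ on $[1/8,\infty)$. Put
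$$H_t(x,w)=\hat h_{t\tau(|w|)}(x,w).$$
These diffeomorphisms of the normal bundle preserve $|w|$. They are the identity over $Q'$ and on $\{|w|\le1/10\}$. Hence $J_\nu H_1=J_mH_1\ge b$ on $T\setminus K$, for some $b>0$.

For small $a_-$, choose a smooth $a:K\to[a_-,a_+]$ equal to $a_+$ on each $Q_i$ and to $a_-$ off $Q'$. Define
$$A_t(x,w)=(x,a(x)^tw),\qquad F_t=\hat g_t\circ A_t\circ H_t.$$
Then $F_1$ satisfies the formulas in (F1)–(F4). By (1),
$$J_\nu(\hat g\circ A_1)=J_g\,a^c\,a^{-(c+1)}=J_g/a\quad\text{on }T\setminus K.$$
So on $T\setminus K$ we have $J_\nu F_1\ge\min_{Q'}J_g/a_+>1$ over $Q'$, and $J_\nu F_1\ge b\min_K J_g/a_-$ over $K\setminus Q'$. The constant $b$ does not depend on $a_-$. Take $a_-$ so small that $a<J_g$ and the second bound exceeds $3L_0^d$.

**Step 2: extension to $M$.** We have $F_t(T)\subset\{|w|<2\}$. Multiply the vector field generating $F_t$ by a cutoff equal to $1$ on $\{|w|\le2\}$ and supported in $\{|w|<3\}$. This extends $F_1|_T$ to a diffeomorphism of $M$. Near each boundary component other than $K$, compose with a map supported in a small collar and equal to $(x,s)\mapsto(x,2s)$ near that component.

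Call the result $F$. It is isotopic to the identity through maps preserving $K$, it equals $F_1$ on $T$, and $J_\nu F=2$ on $\partial M\setminus K$.

**Step 3: correction of the Jacobian.** The set $M\setminus K$ has one or two components. Each component $W$ is $F$-invariant and contains a ray of every normal fibre. The open set $O=(W\cap\operatorname{int}M)\setminus T$ is connected, and $\nu(O)$ is finite and independent of $a_-$.

Since $H_1(T)=T$, the image $F(O)$ contains every $(x,w)\in W$ with $x\notin g(Q')$ and $a_-<|w|<1$. Therefore
$$\int_OJ_\nu F\,d\nu=\nu(F(O))\ \ge\ C_0\int_{a_-}^1r^{-2}\,dr,$$
where $C_0>0$ is independent of $a_-$. Fix $a_-$ so small that this exceeds $\nu(O)$ for each $W$.

The function $J=J_\nu F$ is smooth on the compact set $\overline O$, and it exceeds $1$ on $\overline O\setminus O$. Choose a compactly supported smooth $\vartheta:O\to[0,1]$ that equals $1$ on $\{J\le1\}$, and on a compact set so large that
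$$\bar J=\frac{\int\vartheta J\,d\nu}{\int\vartheta\,d\nu}>1.$$
The function $J'=(1-\vartheta)J+\vartheta\bar J$ exceeds $1$ on $\overline O$. It agrees with $J$ outside a compact subset of $O$, and it has the same integral. Moser's lemma, applied on each $O$, gives a diffeomorphism $\psi$ with $\psi^*(J\nu)=J'\nu$ there and $\psi=\mathrm{id}$ elsewhere.

Put $f_0=F\circ\psi$. Then $f_0=F_1$ on $T$, and $J_\nu f_0=J'$ on each $O$. This proves (F5). ∎

## 5. The neighbourhood 𝒰

As $f\to f_0$ in $\mathrm{Diff}^1(M,K)$,
$$\frac{\rho\circ f}{\rho\circ f_0}\to1\quad\text{and}\quad\frac{J_\nu f}{J_\nu f_0}\to1\qquad\text{uniformly on }M\setminus K.\tag{2}$$
Away from $K$ the first limit is clear. Near $K$, use finitely many isometric bundle charts. The $w$-components of $f$ and $f_0$ both vanish on $\{w=0\}$. By the mean value theorem they differ by $o(1)|w|$, whereas $\rho\circ f_0\ge a_-|w|$. This proves the first limit, and the second follows from (1).

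In the chart at $q_i$, a *horizontal curve* over an interval is a $C^1$ graph $u\mapsto(u,v(u),w(u))$ with $|v|\le1$ and $|(v',w')|\le1/100$. Choose $\mathcal U$ so small that every $f\in\mathcal U$ has the six properties below. From now on $p_i,q_i$ denote the continuations for $f|_K$.

**(U1)** *$J_\nu f\ge\theta$ for a constant $\theta>1$.* This follows from (F5) and (2).

**(U2)** *The chain recurrent set of $f|_K$ consists of mixing hyperbolic attractors $\Lambda_i\ni p_i,q_i$ and finitely many other fixed points. The latter are hyperbolic in $M$ and are not sinks. At each point of $K$, the map induced by $Df$ on the normal bundle has norm less than the Jacobian of $f|_K$.* This follows from $\Omega$-stability, (F1), and the properties of $a$.

**(U3)** *There are a neighbourhood $\mathcal N_i$ of $\Lambda_i$ in $M$, a continuous field $\mathcal C$ of narrow cones on it containing $E^u$, and $\sigma_1\in(1,\sigma)$, such that whenever $z,fz\in\mathcal N_i$,*
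$$Df(\mathcal C(z)\setminus0)\subset\operatorname{int}\mathcal C(fz),\qquad \|Df\,\xi\|\ge\sigma\|\xi\|\ \ (\xi\in\mathcal C(z)),\qquad \rho(fz)\le\sigma_1\rho(z).$$
Indeed, over $\Lambda_i^0$ we have $Df_0=Dg\oplus a\,\mathrm{Id}$ with $a\le a_+<\sigma$. Extend the metric to $M$, take a narrow cone field about a continuous extension of $E^u$, choose $a_+<\sigma_1<\sigma$, and use (2). By the cone criterion, $E^u$ is the dominating bundle of a dominated splitting of $TM$ over $\Lambda_i$, and
$$\bigcap_{j\ge0}Df^j\,\mathcal C(f^{-j}y)=E^u(y)\qquad(y\in\Lambda_i).\tag{3}$$

**(U4)** *The image of every horizontal curve over $[-1,1]$ in $\hat Q_i$ contains a horizontal curve over $[-4,4]$. On $\hat Q_i$ we have $\frac{1+a_+}2\rho\le\rho\circ f\le2\rho$. The unstable manifold of $q_i$ in $K$ contains a graph $\Gamma_i$ over $[-2,2]$ with $|v|<1/2$ and slope less than $1/200$.*

By (F2), $f_0$ multiplies slopes by at most $2/5$, stretches $[-1,1]$ over $[-5,5]$, and maps $\hat Q_i$ into $\{|v|\le1/2\}$. These estimates leave room for perturbation. The other two assertions follow from (2) and from continuity of unstable manifolds.

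**(U5)** *Every path in $\hat X_i$ from $\{u=2\}$ to $\{u=4\}$ meets $W^s(p_{i+1})$, the stable manifold in $M$.*

By (F3) and continuity of stable manifolds, $W^s(p_{i+1})$ contains a continuous graph $u=\zeta(v,w)$ over $\{|v|\le3/4,\ |w|\le1/20\}$, with $|\zeta|<1$. By (F4), the image of the path lies over this domain and runs from $u<-1$ to $u>1$. The intermediate value theorem gives an intersection.

**(U6)** *On $\hat P_i$ the map $f$ is $L_0$-Lipschitz in the Euclidean coordinates, and $J_\nu f\ge2L_0^d$ off $K$.* This follows from (F3) and (2).

Fix $f\in\mathcal U$, and let $L\ge\theta$ be a Lipschitz constant for $f$ on $M$. By (U1), every Borel set $Y$ satisfies
$$\nu(f^{-k}Y)\le\theta^{-k}\nu(Y)\qquad(k\ge0).\tag{4}$$

## 6. Proof of (b)

For $\delta>0$, let $Y_\delta$ be the set of points whose forward orbit visits $\{\rho\ge\delta\}$ infinitely often. We turn (4) into a dimension bound, in the spirit of [KRM].

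Choose $\varepsilon>0$ so that $\rho$ varies by at most $\delta/2$ over distance $\varepsilon$, and put $r_k=\varepsilon L^{-k}$. Take a maximal $r_k$-separated subset of $f^{-k}\{\rho\ge\delta\}$, with $n_k$ points. The open balls of radius $r_k/2$ about these points are disjoint and lie in $f^{-k}\{\rho\ge\delta/2\}$. Since $m\le C\nu$, (4) gives
$$n_kr_k^d\le C_\delta\,\theta^{-k}.$$
The closed balls of radius $r_k$ cover $f^{-k}\{\rho\ge\delta\}$, and $\sum_kn_kr_k^s<\infty$ whenever
$$s>d_*:=d-\frac{\log\theta}{\log L}.$$
Hence $\dim_HY_\delta\le d_*$, and $d-1\le d_*<d$.

If $z\notin\bigcup_lY_{1/l}$, then $\omega(z)\subset K$. This set is internally chain transitive, so it lies in one chain class of $f|_K$. By (U2), either $z\in\mathcal B(\Lambda_i)$ for some $i$, or $z$ lies on the stable manifold of one of finitely many hyperbolic fixed points that are not sinks. Those are $C^1$ immersed manifolds of dimension at most $d-1$. So the complement of the basins has dimension at most $d_*$. ∎

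## 7. Proof of (a)

**Lemma 3.** *Each $\Lambda_i$ has a neighbourhood $R$ in $M$ with $\nu(R\setminus\mathcal B(\Lambda_i))<\infty$.*

*Proof.* Let $U$ be a compact neighbourhood of $\Lambda_i$ in $K$ with $f(U)\subset\operatorname{int}U$ and $\bigcap_{k\ge0}f^kU=\Lambda_i$. Put $R=\{x\in U,\ |w|\le\delta\}$, with $\delta$ so small that $f(R)\subset\{x\in U,\ |w|<3\}$.

By (4), the set $Y=\bigcup_{k\ge0}f^{-k}\{\rho\ge\delta\}$ has finite $\nu$-measure. A point of $R\setminus Y$ stays in $R$ forever. By (b), almost every such point has its $\omega$-limit set in $K$. That set is then an invariant subset of $U$, so it lies in $\Lambda_i$. ∎

In the next three lemmas, $V\subset M\setminus K$ is open and $f(V)=V$.

**Lemma 4.** *If $V$ meets $W^s(p_i)$, then $m(V\cap\mathcal B(\Lambda_i))>0$.*

*Proof.* Take $z\in V\cap W^s(p_i)$, and let $R$ be as in Lemma 3. After replacing $z$ by an iterate, we can choose $r>0$ with two properties. The Euclidean $r$-balls in $M$ about all the points $f^jz$, $j\ge0$, lie in $R\cap\hat P_i$. The one about $z$ lies in $V$.

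Let $Z_k$ be the ball of radius $rL_0^{-k}$ about $z$. By (U6) and induction, $f^jZ_k$ lies in the ball of radius $rL_0^{j-k}$ about $f^jz$, for $0\le j\le k$. Hence $f^kZ_k\subset V\cap R$, and
$$\nu(f^kZ_k)\ge(2L_0^d)^k\,\nu(Z_k)\ge C\,2^k$$
with $C>0$. Thus $\nu(V\cap R)=\infty$, and Lemma 3 gives the conclusion. ∎

**Lemma 5.** *If $V$ meets $\mathcal B(\Lambda_i)$, then $V$ contains a horizontal curve over $[-1,1]$ in $\hat Q_i$ on which $0<|w|<1/4$.*

*Proof.* Call a $C^1$ arc *approximable* if it is a $C^1$ limit of arcs contained in $V$. This property passes to subarcs, reparametrizations, images under $f$, and $C^1$ limits. We first find an approximable unstable arc of $\Lambda_i$.

Choose a small $r>0$ such that the closed $2Lr$-neighbourhood of $\Lambda_i$ lies in $\mathcal N_i$. Take $z\in V\cap\mathcal B(\Lambda_i)$ whose forward orbit $z_k$ stays within $r$ of $\Lambda_i$. Let $\gamma_0\subset V$ be an arc of length less than $r$, tangent to $\mathcal C$, with $z$ in its interior. Let $\gamma_{k+1}$ be the part of $f(\gamma_k)$ within arclength $r$ of $z_{k+1}$.

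By (U3), all these arcs are tangent to $\mathcal C$, and for large $k$ they extend exactly $r$ on both sides of $z_k$. Parametrize them by arclength on $[-r,r]$. A subsequence converges uniformly to a map $\gamma$ with $y=\gamma(0)\in\Lambda_i$. Expansion along the arcs gives, in the limit,
$$\operatorname{dist}(f^{-j}\gamma(t),f^{-j}y)\le r\sigma^{-j}\qquad(j\ge0).$$
Since $\rho$ is Lipschitz and vanishes on $K$, (U3) yields
$$\rho(\gamma(t))\le\sigma_1^j\,\rho(f^{-j}\gamma(t))\le C(\sigma_1/\sigma)^j\to0 .$$
So $\gamma$ lies in $K$. By the preceding estimate it lies in the local unstable manifold of $y$ for $f|_K$, and hence in $\Lambda_i$.

Suppose $t_k\to t$ along the subsequence. Every limit of $\gamma_k'(t_k)$ lies in $Df^j\mathcal C(f^{-j}\gamma(t))$ for all $j$, and hence in $E^u(\gamma(t))$ by (3). Thus the tangent lines converge uniformly to $E^u$ along $\gamma$. After passing to a further subsequence to fix the orientation, $\gamma_k\to\gamma$ in $C^1$. So $\gamma$ is a nontrivial approximable unstable arc.

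Inside $K$, the stable manifold of $q_i$ crosses $\gamma$ transversally. By the $\lambda$-lemma for $f|_K$, the arc $\Gamma_i$ of (U4) is approximable. An arc in $V$ that is sufficiently $C^1$-close to $\Gamma_i$ contains the required curve. On it $w\ne0$, because $V\cap K=\emptyset$. ∎

**Lemma 6.** *If $V$ meets $\mathcal B(\Lambda_i)$, then $V$ meets $W^s(p_{i+1})$.*

*Proof.* Let $\ell_0$ be the curve from Lemma 5. Suppose $\ell_k\subset V$ is horizontal over $[-1,1]$, with $0<|w|<1/4$. By (U4), $f(\ell_k)$ contains a horizontal curve $\ell_k^+$ over $[-4,4]$. If $|w|<1/4$ on $\ell_k^+$, let $\ell_{k+1}$ be its restriction to $[-1,1]$ and continue.

Each step multiplies $\min|w|$ by at least $(1+a_+)/2>1$, so the process stops at some $k$. Then $1/4\le\max_{\ell_k^+}|w|\le1/2$. The slope bound gives
$$\min_{\ell_k^+}|w|\ge\tfrac14-\tfrac8{100}>\tfrac18 .$$
The part of $\ell_k^+$ over $[2,4]$ is therefore a path in $V\cap\hat X_i$ from $u=2$ to $u=4$. Now apply (U5). ∎

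To prove (a), let $V_0\subset M$ be open and nonempty, and put $V=\bigcup_{k\in\mathbb Z}f^k(V_0)\setminus K$. By (b), $V$ meets some $\mathcal B(\Lambda_i)$. Since $W^s(p_j)\subset\mathcal B(\Lambda_j)$, applying Lemma 6 $N$ times shows that $V$ meets every $W^s(p_j)$. By Lemma 4, $V$ meets every basin in positive measure. The basins are invariant and $f^{\pm1}$ preserve null sets, so the same is true of $V_0$. ∎

## 8. Proof of (c)

This section adapts known entropy arguments for $C^1$ maps; see [CQ], [Q], [CYZ] and [HYY].

Fix $i$ and write $\Lambda=\Lambda_i$. On $\Lambda$ put $\varphi=\log\|Df|E^u\|$ and $\varphi_k=\sum_{j<k}\varphi\circ f^j$. For invariant probability measures on $\Lambda$ put
$$\Phi(\mu)=h_\mu(f)-\int\varphi\,d\mu .$$
Ruelle's inequality for $f|_K$ gives $\Phi\le0$. Since $f|_\Lambda$ is expansive, $\Phi$ is upper semicontinuous. Let $\mathcal E_i(f)=\{\Phi\ge0\}=\{\Phi=0\}$.

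**Lemma 7.** *For almost every $z\in\mathcal B(\Lambda)$, all limit points of $e_k(z)$ lie in $\mathcal E_i(f)$.*

*Proof.* Let $B_k(y,s)=\{z\in M:\operatorname{dist}(f^jz,f^jy)\le s\text{ for }0\le j<k\}$. We claim that for each $\varepsilon>0$ and all small $r$,
$$m(B_k(y,2r))\le Ce^{-\varphi_k(y)+\varepsilon k}\qquad(y\in\Lambda,\ k\ge1).\tag{5}$$

Domination provides arbitrarily narrow forward invariant cone fields about $E^u$ near $\Lambda$. Take a narrow one and a small $r$. Within distance $10Lr$ of any $y'\in\Lambda$, cone vectors are then stretched by at least $e^{\varphi(y')-\varepsilon}$. In the same region, an arc tangent to the cones is at most twice as long as the distance between its ends.

Foliate a small coordinate ball containing $B_1(y,2r)$ by segments parallel to $E^u(y)$. Suppose two points of one segment lie in $B_k(y,2r)$. By induction on $j<k$, the $j$-th image of the arc joining them has length at most $8r$. Indeed, the next image has length at most $8Lr$, is tangent to the cones, and has ends at distance at most $4r$. So the original arc has length at most $Ce^{-\varphi_k(y)+\varepsilon k}$. Fubini's theorem gives (5).

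Give the probability measures on $M$ the Kantorovich distance. Let $\mu_0$ be an invariant measure on $\Lambda$ with $\Phi(\mu_0)<0$. Choose $\varepsilon,\eta>0$ such that $\Phi\le-3\varepsilon$ for all invariant measures on $\Lambda$ in the closed ball $\mathcal D$ of radius $2\eta$ about $\mu_0$. Let $\mathcal D_0$ be the open ball of radius $\eta$ about $\mu_0$. Countably many such balls $\mathcal D_0$ cover $\{\Phi<0\}$. So it suffices to show that, for almost every $z\in\mathcal B(\Lambda)$, the sequence $e_k(z)$ has no limit point in $\mathcal D_0$.

Fix $r<\eta$ satisfying (5). Let $Z$ be the set of $z$ for which some $y\in\Lambda$ satisfies $\operatorname{dist}(f^jz,f^jy)\le r$ for all $j\ge0$. The tail of an orbit in $\mathcal B(\Lambda)$ is close to a pseudo-orbit in $\Lambda$. By shadowing, each point of $\mathcal B(\Lambda)$ has an iterate in $Z$. We may therefore restrict attention to $Z$.

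Let $\Sigma_k$ be a maximal $(k,r)$-separated subset of $\{y\in\Lambda:e_k(y)\in\mathcal D\}$. Then
$$\{z\in Z:e_k(z)\in\mathcal D_0\}\subset\bigcup_{y\in\Sigma_k}B_k(y,2r).\tag{6}$$
If $\Sigma_k$ is empty for all large $k$, we are done. Otherwise, Misiurewicz's proof of the variational principle [KH, §20.2] gives an invariant measure $\mu$, a limit of convex combinations of the $e_k(y)$ with $y\in\Sigma_k$, such that
$$\limsup_k\frac1k\log\sum_{y\in\Sigma_k}e^{-\varphi_k(y)}\le\Phi(\mu).$$
Since $\mathcal D$ is closed and convex, $\mu\in\mathcal D$, so $\Phi(\mu)\le-3\varepsilon$. By (5), the sets in (6) have measure $O(e^{-\varepsilon k})$. The Borel–Cantelli lemma finishes the proof. ∎

By (a) and Lemma 7, $\mathcal E_i(f)$ is nonempty. It is therefore the set of equilibrium states of $-\varphi$. Let $\mathcal G$ be the set of $f\in\mathcal U$ such that, for each $i$, $\mathcal E_i(f)$ is a single measure $\mu_i$ with support $\Lambda_i$.

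**$\mathcal G$ is dense.** If $f$ is $C^{1+\alpha}$, then $\varphi$ is Hölder. A Hölder potential on a mixing basic set has a unique equilibrium state, and this state has full support [Bo]. So $f\in\mathcal G$. Smooth maps are dense in $\mathcal U$, hence so is $\mathcal G$.

**$\mathcal G$ is a $G_\delta$.** Use the conjugacy to regard $\mathcal E_i(f)$ as a set of measures on the fixed space $\Lambda_i^0$. The transported potential depends continuously on $f$, and entropy is upper semicontinuous. Hence $f\mapsto\mathcal E_i(f)$ is upper semicontinuous with compact values.

Fix a countable base of nonempty open sets for each $\Lambda_i^0$. Let $\mathcal G_l$ be the set of $f$ such that, for every $i$, $\mathcal E_i(f)$ has diameter less than $1/l$ and each of its elements gives positive mass to the first $l$ basic sets. Each $\mathcal G_l$ is open, and $\mathcal G=\bigcap_l\mathcal G_l$.

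**Conclusion.** Let $f\in\mathcal G$. By Lemma 7, $e_k(z)\to\mu_i$ for almost every $z\in\mathcal B(\Lambda_i)$. For these points $\omega(z)\supset\operatorname{supp}\mu_i$, so $\omega(z)=\Lambda_i$. As a unique equilibrium state, $\mu_i$ is ergodic.

The exponents of $\mu_i$ along $K$ are nonzero, and its entropy equals the positive one. Ruelle's inequality for $(f|_K)^{-1}$ then shows that the logarithm of the Jacobian of $f|_K$ has nonpositive $\mu_i$-integral. By the last assertion of (U2), all normal exponents are negative. So $\mu_i$ is hyperbolic. This completes the proof of the Theorem. ∎

## 9. The Corollary, and sharpness

*Proof of the Corollary.* Let $K$ be a component of $\partial M$. Then $\mathrm{Diff}^1(M,K)$ is open in $\mathrm{Diff}^1(M)$. So $\mathcal U\cap\mathrm{Diff}^k(M)$ is $C^k$-open, and it contains $f_0$. For $f\in\mathcal G$, and in particular when $k>1$, part (c) shows that the $\Lambda_i$ are attractors in Kan's sense. Parts (a) and (b) give the assertions about their basins.

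For arbitrary $f\in\mathcal U$, let $A_i\subset\Lambda_i$ be the smallest compact set containing $\omega(z)$ for almost every $z\in\mathcal B(\Lambda_i)$. It exists because $M$ has a countable base. Then $\mathcal B(A_i)=\mathcal B(\Lambda_i)$ up to a null set, and minimality makes $A_i$ a Milnor attractor. (For $f\notin\mathcal G$ we do not claim that $A_i=\Lambda_i$.) ∎

**Proposition.** *If $\dim K\le1$, there is no nonempty open subset of $\mathrm{Diff}^k(M,K)$, $k=1,2,\dots,\infty$, in which every map has two disjoint compact subsets of $K$ with everywhere intermingled basins.*

*Proof.* This is trivial if $K$ is a point. If $K$ is a circle, then for a dense set of maps $f$ the restriction $f|_K$ is Morse–Smale and its periodic orbits are hyperbolic in $M$. The second property is obtained by slightly rescaling the normal coordinate.

For such $f$, every $\omega$-limit set contained in $K$ is one of these finitely many orbits. So a compact subset of $K$ whose basin has positive measure contains a sink of $f$. The basin of that sink is open, and it misses the basin of any disjoint compact set. ∎
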